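\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fD}{\mathfrak D}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\df}{def}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
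\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{On the $p$-rank representations of generic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H30; 14H37, 14G17, 20C20}
\keywords{$p$-rank, Galois module, generic curve, fundamental group}

\begin{abstract}
Let a finite group $G$ act on a curve in characteristic $p>0$. The ramification
determines the non-projective part of the $p$-rank representation, but not the
multiplicities of its projective summands, the \emph{Borne invariants}. We study these
at the generic point of an arbitrary component of the moduli space of curves with
$G$-action. The order of $G$ may be divisible by $p$, and the ramification may be wild.

First, the Borne invariant of a simple module of dimension $r$ is given by a local
formula up to an error of at most $r(r-1)/2$, as soon as $p$ or the genus of the
quotient curve exceeds an explicit bound. This error does occur for $r=2$.

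Secondly, for all $p$ and all $g\ge2$, every $r$-dimensional irreducible mod $p$
representation of the fundamental group of the generic curve of genus $g$ is ordinary
up to a defect less than $r^4/2$. This decides the embedding problems with $p$-group
kernel for this group, up to a shift in the genus which depends only on the dimensions
of the simple modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a smooth projective connected curve $Y$ over an algebraically closed field
of characteristic $p>0$, a finite group $G$ of automorphisms of $Y$, and the quotient
$X=Y/G$, of genus $g$. The semisimple part $H^0(Y,\Omega_Y)^s$ of the space of
differentials under the Cartier operator is the \emph{$p$-rank representation} of $G$.

Building on work of Nakajima \cite{Nak2} and Borne \cite{Bor}, Stalder \cite{Sta}
computed the non-projective part of this module from the ramification. What remains
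is the multiplicity $b(S)$ of the projective cover $P(S)$ of each simple module $S$.
These \emph{Borne invariants} matter for the fundamental group. For a free action,
they decide which extensions of $G$ by $p$-groups are realized by \'etale covers of
$X$ dominating $Y$ \cite{PS,Bor}. They are not local invariants, since they can drop
under specialization. So one asks for their value on the \emph{generic} member of a
family.

Riemann--Roch gives an upper bound $b(S)\le\lambda(S)-\ell(S)$ in terms of $G$, $g$
and local data; the notation is explained in Section~\ref{bundles}. Bounds of this
kind are due to Kani \cite{Kan}, Bouw \cite{Bou}, Pink \cite{Pin} and Miller
\cite{Mil}, and Miller asks in what sense they are attained generically. For abelian
groups much is known. Abelian \'etale covers of the generic curve are ordinary, by
Nakajima \cite{Nak1} and Zhang \cite{Zha}. Tame abelian covers are treated in
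\cite{Bou,LMS}, and Blache \cite{Bla} has found even the generic Newton polygon for
tame abelian covers of the line.

For non-abelian groups the bound is not always attained: Raynaud \cite{Ray2} showed
that the generic curve has non-ordinary \'etale Galois covers. Ordinary covers with
particular groups can be constructed by smoothing degenerate ones \cite{vB}. But this
reaches only those components of the moduli space which contain the chosen
degeneration, and if $p$ divides $|G|$, a cover may become inseparable when its base
degenerates. We know of no earlier result that controls the failure of the bound for
arbitrary groups and on all components.

Theorem~\ref{main} is such a result. On \emph{every} component of the moduli space of
curves with $G$-action, and for every simple module $S$ of dimension $r$, the generic
curve satisfies
\[
\lambda(S)-\ell(S)-\frac{r(r-1)}2\;\le\; b(S)\;\le\;\lambda(S)-\ell(S),
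\]
provided that $p$ or $g$ exceeds an explicit bound in terms of $r$ and the
ramification. For free actions this condition is that $p>(r-1)(r-2)/2$ or $g\ge r^3/2$.
The main term grows linearly with $g$, while the error does not depend on $g$, $p$,
$G$ or the ramification. Thus local data determine the whole generic $p$-rank
representation up to a bounded number of projective summands.

For the generic curve $X$ of any genus $g\ge2$, in any characteristic, it follows that
\[
\dim H^1(\pi_1(X),S)>(g-1)r-r^4/2
\]
for every irreducible continuous representation $S$ of dimension $r$ over
$\overline\FF_p$ (Corollary~\ref{etale}). This includes representations with image
$\mathrm{SL}_r(\FF_q)$ for arbitrarily large powers $q$ of $p$. We deduce a
criterion for embedding problems (Corollary~\ref{embedding}), and exact ordinarity
for self-dual representations of dimension two when $p$ is odd
(Corollary~\ref{ranktwo}). We do not obtain the exact value of $b(S)$ in general.
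The error term cannot be omitted, and for $r=2$ it is best possible
(Remark~\ref{sharp}).

The proof uses no degeneration. If Frobenius has a kernel on the generic curve, a
vector-valued differential $s$ pairs to zero with a certain space $A$ of differentials.
The pairing is the derivative of the period map, which Landesman and Litt \cite{LL2}
used in characteristic zero in their work on the Putman--Wieland conjecture. Our new
step is to differentiate this relation repeatedly along Schiffer variations. Each
differentiation costs one zero of the elements of $A$, and gains one more vector which
they annihilate. This bounds $\dim A$ by $(r-1)+\dots+1$, unless the derivatives of $s$
span a proper subbundle. In characteristic $p$ such subbundles can exist although $S$
is simple, and we exclude them by comparing two estimates for their degree. One of
these, Proposition~\ref{segre}, adapts the deformation argument of \cite{BHH,LL1}.

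\section{The vector bundles of a representation}\label{bundles}

Put $k=\overline\FF_p$, and let $K\supset k$ be a separably closed field. Curves are
smooth, projective and geometrically connected. We consider a curve $Y$ over $K$ with a
faithful action of $G$, and the quotient map $f:Y\to X$. We write $L=K(X)$ for the
function field, $\eta$ for the generic point, and $\omega$ for the canonical bundle of
$X$. Let $e$ be the least common multiple of the orders of the stabilizers $G_y$ of the
geometric points of $Y$.

Let $S$ be a simple $k[G]$-module of dimension $r$. For $i\in\mathbb Z$, let $S_i$ be
the same group with $G$-action, on which $a\in k$ acts as $a^{p^i}$. The sequence of
isomorphism classes of the $S_i$ is periodic. We put
\[
E_i:=(f_*\OO_Y\otimes_kS_i)^G,\qquad E:=E_0 .
\]
These are vector bundles of rank $r$ on $X$, whose formation commutes with extension of
$K$. The natural map $f^*E_i\to\OO_Y\otimes S_i$ is injective, and bijective outside the
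ramification points. So $\delta_i:=-\deg E_i$ is a sum of local terms. Over $\overline K$,
\[
\delta_i=\sum_{y\ (\mathrm{mod}\ G)}\frac1{|G_y|}\,
\length\frac{\widehat\OO_y\otimes S_i}{\widehat\OO_y\cdot(\widehat\OO_y\otimes S_i)^{G_y}}\;\ge0 .
\]
For tame actions these are the Chevalley--Weil terms, and for free actions they vanish.
By Riemann--Roch, $h^1(X,E_i)=(g-1)r+\delta_i+\dim S^G$.

The rule $a\otimes v\mapsto a^p\otimes v$ defines $p$-linear maps $F:E_{i+1}\to E_i$.

\begin{defn}
We put $\delta:=\max_i\delta_i$ and
\[
\lambda(S):=\min_ih^1(X,E_i)=(g-1)r+\dim S^G+\min_i\delta_i .
\]
The \emph{generalized Hasse--Witt invariant} $\gamma(S)$ is the dimension of the
$K$-span of $F^mH^1(X,E_m)$ in $H^1(X,E)$, for $m\gg0$. Finally, $\ell(S)$ is the
dimension of the kernel of $H^1(G,S)\to\prod_yH^1(G_y,S)$.
\end{defn}

By periodicity, $\gamma(S_i)=\gamma(S)$ for all $i$, so that $\gamma(S)\le\lambda(S)$.
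The number $\ell(S)$ is the dimension of the space of locally trivial classes of
\cite[Section 5]{Sta}. For a free action it is $\dim H^1(G,S)$.

\begin{prop}\label{borne}
The Borne invariants of $Y_{\overline K}$ satisfy $b(S)+\ell(S)=\gamma(S)$.
\end{prop}
\begin{proof}
We may assume that $K$ is algebraically closed. Write $S=k\otimes_{\FF_q}S'$ with
$q=p^a$, so that $F^a$ is a $q$-linear endomorphism of $E$. On the \'etale site,
$F^a-1$ is surjective with kernel $\cS=(f_*S')^G$. It is also surjective on $H^0(X,E)$.
Hence $\dim_{\FF_q}H^1(X,\cS)=\gamma(S)$.

Choose a non-empty finite $G$-stable set $D\subset Y$ containing the ramification
points, and put $Y'=Y\setminus D$ and $X'=Y'/G$. The groups $H^i_c(Y',\FF_q)$ vanish for
$i\ne1$. Moreover $H^1_c(Y',\FF_q)\otimes K=H^1(Y,\OO(-D))^s$ is dual to
$V_D=H^0(Y,\Omega_Y(D))^s$, which is projective \cite[Proposition 4.5]{Sta}. By the
Hochschild--Serre spectral sequence, $\dim H^1_c(X',\cS)=\dim\Hom_G(V_D,S)$ is the
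multiplicity of $P(S)$ in $V_D$. Steps 2 and 3 in the proof of \cite[Theorem 5.4]{Sta}
show that this multiplicity equals
\[
b(S)+\ell(S)-\dim S^G+\sum_{y\in D\ (\mathrm{mod}\ G)}\dim S^{G_y}.
\]
The claim now follows from the exact sequence
\[
0\To S'^{\,G}\To\bigoplus_{y\in D\ (\mathrm{mod}\ G)}S'^{\,G_y}\To H^1_c(X',\cS)\To H^1(X,\cS)\To0 .
\qedhere
\]
\end{proof}

The exterior derivative over $K$ induces a connection $d:E_\eta\to E_\eta\otimes\Omega_{L/K}$.
Let $E^\flat\subset E$ be the sheaf of sections killed by $d$. Since the kernel of $d$ on
$\OO_Y$ is $\OO_{Y^{(p)}}$, the map $c\otimes w\mapsto cF(w)$ is an isomorphism
\begin{equation}\label{flat}
K\otimes_{K,\mathrm{Frob}}E_1\cong E^\flat .
\end{equation}
So $E^\flat$ is a vector bundle of degree $-\delta_1$ on $X^{(p)}$, and the map
$H^1(E^\flat)\to H^1(E)$ is the linearization of $F$. Outside the branch points, $d$ is a
regular connection with zero $p$-curvature. There we may use Cartier descent
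\cite[Theorem 5.1]{Kat}: taking flat sections is an exact equivalence between such
connections and vector bundles on the Frobenius twist of the curve.

\begin{defn}
For an $L$-subspace $U\subset E_{i,\eta}$, let $\cU=U\cap E_i$ be the corresponding
subbundle. Let $\widetilde\cU$ be the subbundle of $\OO_Y\otimes S_i$ with generic fibre
$K(Y)\cdot U$, and put $\theta(U):=-\deg\widetilde\cU/|G|$.
\end{defn}

\begin{prop}\label{theta}
Assume that $K$ is algebraically closed, and that $0\ne U\subsetneq E_{i,\eta}$.
\begin{enumerate}
\item The number $e\theta(U)$ is a positive integer, and $\theta(U)\le-\deg\cU\le\theta(U)+\delta$.
\item If $U$ is stable under $d$, then $U=L\cdot F(U')$ for a subspace
$0\ne U'\subsetneq E_{i+1,\eta}$, and $\theta(U)=p\,\theta(U')$.
\end{enumerate}
\end{prop}
\begin{proof}
A subbundle of a trivial bundle has degree $\le0$, with equality only if it is constant.
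As $\widetilde\cU$ is $G$-stable and $S_i$ is simple, we get $\theta(U)>0$. Since
$f^*\cU=\widetilde\cU\cap f^*E_i$, the quotient $\widetilde\cU/f^*\cU$ embeds in
$(\OO_Y\otimes S_i)/f^*E_i$, which has length $|G|\delta_i$. The quotient is equivariant,
so its length is divisible by $|G|/e$. This proves (1). In (2), the space $U'$ exists by
Cartier descent. Then $\widetilde\cU$ is the pullback of $\widetilde\cU'$ under the
absolute Frobenius of $Y$, which is flat of degree $p$.
\end{proof}

\section{Generic curves and their derivations}

Let $\cH$ be the moduli stack over $k$ of curves of genus at least $2$ with a faithful
action of $G$. It is a Deligne--Mumford stack, locally of finite type. It need not be
reduced.

\begin{defn}
A curve with $G$-action over an algebraically closed field is \emph{generic} if it lies
over the generic point of an irreducible component of $\cH$.
\end{defn}

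Since \'etale covers deform uniquely with their base, every connected \'etale $G$-cover
of the geometric generic curve of genus $g\ge2$ is generic. The same holds for tame
covers of genus $\ge2$ of a generic pointed curve, branched at the marked points.

We will differentiate with respect to the moduli. By a \emph{derivation} we mean a
$k$-derivation $\partial$ of $L$ with $\partial K\subset K$. It extends uniquely to
$K(Y)$ and commutes with $G$. So it acts on $E_\eta$, and it kills $F(E_{1,\eta})$. It
acts on $\Omega_{L/K}$ by $\partial(a\,db)=\partial a\,db+a\,d(\partial b)$, and thus
commutes with $d$.

We call $\partial$ \emph{regular} at a closed point $x\in X$ if it preserves the local
rings of $Y$ above $x$. Then it preserves $E_x$ and $\omega_x$. The $K$-linear derivations
that are regular form the sheaf $(f_*T_Y)^G=T_X(-B)$, where $B$ is an effective divisor
supported on the branch points. In particular, $dE\subset E\otimes\omega(B)$.

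At a $K$-rational point $x$ with local parameter $z$, the derivation $\partial$ acts on
$K((z))$ as the sum of its action on the coefficients and of $(\partial z)\,d/dz$. Hence
\begin{equation}\label{residue}
\res_x(\partial\alpha)=\partial(\res_x\alpha)\qquad\text{for }\alpha\in\Omega_{L/K}.
\end{equation}
If $x$ is not a branch point, then $\partial-(\partial z)\,d/dz$ is regular at $x$. In this
case we say that $\partial$ \emph{fixes} $x$ if $\partial z$ vanishes at $x$, and that it
has a \emph{simple pole} at $x$ if $\partial z$ has one.

\begin{prop}[Schiffer variations]\label{schiffer}
Let a generic curve with $G$-action and an integer $N\ge1$ be given. The same point of
$\cH$ is represented by a curve $Y$ over the separable closure $K$ of a finitely generated
extension of $k$, with the following properties.
\begin{enumerate}
\item All branch points are $K$-rational.
\item There are distinct points $x_1,\dots,x_N\in X(K)$ outside the branch locus, and
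derivations $\partial_1,\dots,\partial_N$, such that $\partial_j$ has a simple pole at
$x_j$, is regular elsewhere, and fixes all $x_i$ with $i\ne j$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $G_1,\dots,G_n$ be the stabilizers of the ramification points of the given curve. Let
$\cH'$ classify curves in $\cH$ with a point fixed by $G_a$ for each $a$, and with $N$
further points $y_1,\dots,y_N$. The fixed point schemes are finite over $\cH$, and the
universal curve is smooth with irreducible fibres. So our curve, with its ramification
points and $N$ independent generic points, defines a generic point of a component of
$\cH'$. Let $\xi$ be a point above it in an \'etale chart $T$, let $K$ be the separable
closure of $k(\xi)$, and put $x_j=f(y_j)$. Then (1) holds.

Fix $j$. Choose an affine neighbourhood $V$ of $x_j$ containing no branch point and no
other $x_i$, with an \'etale coordinate $z$ vanishing only at $x_j$. The substitution
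$z\mapsto z+\varepsilon/z$ defines an automorphism of $V\setminus\{x_j\}$ over
$K[\varepsilon]/(\varepsilon^m)$ for every $m$. It lifts uniquely, hence equivariantly, to
the \'etale cover $f^{-1}(V\setminus\{x_j\})$. We use it to glue the constant deformations
of $f^{-1}(V)$ and $f^{-1}(X\setminus\{x_j\})$. Each marked point lies in only one of these
two open sets, and we extend it constantly.

This is a formal deformation in $\cH'$, so it gives a local homomorphism
$\OO_{T,\xi}\to K[[\varepsilon]]$. The source is Artinian and the target is reduced, so the
homomorphism factors through $k(\xi)$. By Hensel's lemma it extends to
$\sigma:K\to K[[\varepsilon]]$ with $\sigma\equiv\id\pmod\varepsilon$. Modulo
$\varepsilon^2$, the glued curve is therefore $Y\otimes_{K,\sigma}K[\varepsilon]$, with its
action and marked points. On each of the two open sets, the composite
\[
\OO_Y\To\OO_Y\otimes_{K,\sigma}K[\varepsilon]\cong\OO_Y[\varepsilon]
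\]
has the form $\id+\varepsilon\partial$. Here $\partial$ is a $G$-invariant derivation which
is regular on that set and preserves the ideals of its marked points. The two derivations
differ by $\pm z^{-1}d/dz$. We let $\partial_j$ be the one from $X\setminus\{x_j\}$.
\end{proof}

From now on $Y$ is such a model, with $N=4g+\deg B+2r+1$. This number depends only on $r$
and on the given generic curve. Let $\fD$ be the $K$-vector space of derivations which have
at most simple poles at $x_1,\dots,x_N$ and are regular elsewhere. For
$I\subset\{1,\dots,N\}$ and $j\notin I$, let $\fD_{I,j}\subset\fD$ consist of those which
are regular outside $x_j$ and fix $x_i$ for all $i\in I$.

\begin{defn}
An $L$-subspace $U\subset E_\eta$ is \emph{horizontal} if it is stable under $\fD$. The
\emph{hull} of $s\in E_\eta\otimes\Omega_{L/K}$ is the smallest horizontal $U$ with
$s\in U\otimes\Omega_{L/K}$.
\end{defn}

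\begin{prop}\label{horizontal}
Let $|I|\le r$. An $L$-subspace $U\subset E_\eta$ which is stable under $\fD_{I,j}$ for all
$j\notin I$ is horizontal. A horizontal subspace is stable under $d$.
\end{prop}
\begin{proof}
Let $\fD_I$ be the space of all $\partial\in\fD$ which fix $x_i$ for $i\in I$. We can remove
the poles of such a derivation by subtracting multiples of the $\partial_j$ with
$j\notin I$. So $\fD_I=\sum_{j\notin I}\fD_{I,j}$, and $U$ is stable under $\fD_I$.

The line bundle $\cT=T_X(-B+\sum_{j\notin I}x_j-\sum_{i\in I}x_i)$ has degree greater than
$2g$. It has a nonzero section, which lies in $\fD_I$. All $K$-linear derivations are
$L$-multiples of this one, so they preserve $U$. This means that $U$ is stable under $d$.
Since $H^1(\cT)=0$, any element of $\fD$ can be moved into $\fD_I$ by subtracting a section
of $T_X(-B+\sum_jx_j)$. Hence $U$ is horizontal.
\end{proof}

\section{The kernel of Frobenius}

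We fix a non-empty finite set $\Sigma\subset X(K)$ which contains the branch points and none
of the $x_j$, and put $X^\circ=X\setminus\Sigma$. For any vector bundle $\cV$ on $X$ or on
$X^{(p)}$ we have
\begin{equation}\label{cech}
H^1(\cV)=\coker\Bigl(\Gamma(X^\circ,\cV)\To\bigoplus_{x\in\Sigma}\cV_\eta/\cV_x\Bigr).
\end{equation}
A class in the kernel of $H^1(E^\flat)\to H^1(E)$ thus comes from a section $u$ of $E$ on
$X^\circ$ whose polar parts are flat. The next proposition is the heart of the proof. It
says that the existence of such a section forces a related map to be almost surjective.

\begin{prop}\label{key}
Let $M\subset E^\flat_\eta$ be a $K$-subspace stable under $\fD$. Let
$u\in\Gamma(X^\circ,E)$ satisfy $du\ne0$ and $u\in E_x+M$ for all $x\in\Sigma$. Let $U$ be
the hull of $du$, of dimension $v$, and assume that $u\in U$. Put $P_x=U\cap(E_x+M)$. Then
\[
\dim_K\coker\Bigl(\bigoplus_{x\in\Sigma}P_x\To H^1(\cU)\Bigr)\le\binom v2 .
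\]
\end{prop}
\begin{proof}
Put $s=du$. We view rational sections of $\omega\otimes\cU^*$ as $L$-linear maps
$t:U\to\Omega_{L/K}$, and let $\partial\in\fD$ act by
$(\partial t)(w)=\partial(t(w))-t(\partial w)$. By Serre duality, the cokernel is dual to
\[
A=\{t\in H^0(\omega\otimes\cU^*)\mid \res_xt(w)=0\text{ for all }x\in\Sigma,\ w\in P_x\}.
\]
Each $P_x$ contains $u$ and is stable under $\fD$. For $I\subset\{1,\dots,N\}$, let
$A_I\subset A$ be the space of sections vanishing at $x_i$ for all $i\in I$.

\emph{Step 1: We have $t(s)=0$ for all $t\in A$.} At $x\in\Sigma$, the form $s$ is the
derivative of an element of $E_x$. So $s$ is a section of $\cU\otimes\omega(B)$, and $t(s)$ is
a section of $\omega^2(B)$.

Consider the differential $t(\partial_ju)$. It is regular on $X^\circ\setminus\{x_j\}$. Its
residues on $\Sigma$ vanish, because $\partial_ju\in P_x$. By the residue theorem, its residue
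at $x_j$ vanishes too. For a local parameter $z$ at $x_j$ we have
\[
\partial_ju\equiv(\partial_jz)\,\frac{du}{dz}\pmod{\cU_{x_j}} .
\]
So this residue is a nonzero multiple of the value of $t(s)$ at $x_j$. Thus $t(s)$ vanishes at
$N>\deg\omega^2(B)$ points, and is zero.

\emph{Step 2: If $j\notin I$ and $\partial\in\fD_{I,j}$, then $\partial A_{I\cup\{j\}}\subset A_I$.}
Let $t\in A_{I\cup\{j\}}$. Outside $x_j$ the section $\partial t$ is regular. It vanishes at
$x_i$ for $i\in I$, because $t$ does and $\partial$ fixes $x_i$.

At $x_j$, write $\partial=\partial'+a\,d/dz$ with $\partial'$ regular and $a\in z^{-1}\OO_{x_j}$.
For $w\in\cU_{x_j}$ we have $t(w)=z\varphi\,dz$ with $\varphi$ regular. So
$\partial(t(w))=\partial'(t(w))+d(az\varphi)$ is regular. Also $t(\partial w)$ is regular, because
$\partial w\in z^{-1}\cU_{x_j}$. Hence $\partial t$ is regular at $x_j$.

Finally, for $x\in\Sigma$ and $w\in P_x$, equation \eqref{residue} gives
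\[
\res_x(\partial t)(w)=\partial(\res_xt(w))-\res_xt(\partial w)=0 .
\]

\emph{Step 3:} We construct sets $I_0\subset I_1\subset\cdots$ and $L$-subspaces
$V_0\subsetneq V_1\subsetneq\cdots$ of $U$ such that
\[
|I_n|=n,\qquad s\in V_n\otimes\Omega_{L/K},\qquad t(V_n)=0\ \text{ for all }t\in A_{I_n}.
\]
By Step 1, we may take $I_0=\varnothing$ and for $V_0$ the line determined by $s$.

Suppose that $V_n\ne U$. Then $n<r$, and $V_n$ is not horizontal. By
Proposition~\ref{horizontal} there are $j\notin I_n$ and $\partial\in\fD_{I_n,j}$ with
$\partial V_n\not\subset V_n$. Put $I_{n+1}=I_n\cup\{j\}$ and $V_{n+1}=V_n+\partial V_n$; the
latter is an $L$-subspace by the Leibniz rule. If $t\in A_{I_{n+1}}$, then $t$ and $\partial t$
lie in $A_{I_n}$ by Step 2. So for $w\in V_n$ we get
\[
t(\partial w)=\partial(t(w))-(\partial t)(w)=0,
\]
as required.

\emph{Step 4:} The elements of $A_{I_n}$ are sections of the subbundle of $\omega\otimes\cU^*$
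which annihilates $V_n$. Its rank is $v-\dim V_n\le v-n-1$. Evaluation at the point added in
Step 3 gives
\[
\dim A_{I_n}-\dim A_{I_{n+1}}\le v-n-1 .
\]
The construction ends with $V_n=U$ for some $n\le v-1$, and then $A_{I_n}=0$. Therefore
$\dim A\le(v-1)+(v-2)+\dots+1$.
\end{proof}

\section{Horizontal subspaces}

To use Proposition~\ref{key} we need to know that the hull of $du$ is all of $E_\eta$. We first
show that, if $g$ is large, all proper subbundles of $E$ have very negative degree. We have to
allow subbundles which are defined only over an inseparable extension of $K$.

\begin{prop}\label{segre}
For every $i$ and every $L\overline K$-subspace $0\ne U\subsetneq E_{i,\eta}\otimes_K\overline K$,
we have
\[
g\le\frac{r^2}4+\Bigl(\frac{r^2}4+r-1\Bigr)\delta+r\,\theta(U).
\]
\end{prop}
\begin{proof}
If $U$ is stable under $d$, Proposition~\ref{theta} lets us replace it by a subspace with smaller
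$\theta$. This can happen only finitely often. So we may assume that $U$ is not stable under $d$,
and, after twisting $S$, that $i=0$.

The subbundle $\cU$ defines a closed point of the Quot scheme of $E$ over $K$. We work over its
residue field $K'$, a finite extension of $K$. Put $v=\rk\cU$, $\cQ=E/\cU$ and
$\cN=\mathcal{H}om(\cU,\cQ)$. The rank of $\cN$ is $n=v(r-v)\le r^2/4$, and
\[
\deg\cN=v\deg E-r\deg\cU\le r(\theta(U)+\delta).
\]
The connection induces a nonzero second fundamental form $\beta\in H^0(\cN\otimes\omega(B))$. Let
$\cN'$ be the quotient of $\cN$ by the line subbundle generically spanned by the image of $\beta$.

\emph{Step 1: We have $h^1(\cN)-h^1(\cN')\le h^0(\cN)$.} Let $z_j$ be a local parameter at $x_j$.
Define a linear map $\Phi:K'^N\to H^1(\cN)$ by sending $(c_j)$ to the class of the polar parts
$c_j(\partial_jz_j)\,\beta(d/dz_j)$ at the points $x_j$. By Serre duality, the annihilator of its
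image consists of the $\varphi\in H^0(\omega\otimes\cN^*)$ for which
$\varphi(\beta)\in H^0(\omega^2(B))$ vanishes at all $x_j$. This means that $\varphi(\beta)=0$. So
the annihilator is $H^0(\omega\otimes\cN'^*)$, and
\[
\rk\Phi=h^1(\cN)-h^1(\cN').
\]

Suppose that the restriction of $\sum c_j\partial_j$ to $K$ extends to a derivation of $K'$. Then
$\sum c_j\partial_j$ extends to a derivation of $L\otimes_KK'$. The induced map from $U$ to
$\cQ_\eta$ is a rational section of $\cN$ with exactly the above polar parts. Hence $\Phi(c)=0$.

It remains to bound the codimension of the space of these $c$. In the exact sequence
\[
0\To\Der_K(K',K')\To\Der_k(K',K')\To\Der_k(K,K'),
\]
the last two spaces have the same dimension, namely the transcendence degree of $K$ over the
perfect field $k$. So the codimension is at most $\dim\Der_K(K',K')$. As $K'$ is the residue field
of a closed point of the Quot scheme, $\Der_K(K',K')$ embeds in the tangent space $H^0(\cN)$. Thus
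$\rk\Phi\le h^0(\cN)$.

\emph{Step 2: We have $h^1(\cN')\le(n-1)(g+\delta)$.} We may work over $\overline K$. Let $Z$ be the
divisor of the determinant of $f^*E\to\OO_Y\otimes S$, of degree at most $|G|\delta$. Then $f^*E$
contains $\OO_Y(-Z)\otimes S$, and $f^*E^*$ contains $\OO_Y\otimes S^*$. So $f^*(E^*\otimes E)$
contains $\OO_Y(-Z)^{r^2}$, with torsion quotient. It follows that all quotient bundles of
$E^*\otimes E$ have slope $\ge-\delta$.

Since $\cN'$ is such a quotient, its Harder--Narasimhan factors $\cV$ have slopes $\mu\ge-\delta$.
If $\mu<0$, then $h^0(\cV)=0$ and $h^1(\cV)=(g-1-\mu)\rk\cV$. If $\mu\ge0$, twisting down to
negative slope shows that $h^0(\cV)\le(\mu+1)\rk\cV$, and so $h^1(\cV)\le g\rk\cV$. Summing over
the factors gives the claim.

\emph{Step 3:} By Riemann--Roch and the first two steps,
\[
n(g-1)-\deg\cN=h^1(\cN)-h^0(\cN)\le(n-1)(g+\delta).
\]
Hence $g\le n+(n-1)\delta+r(\theta(U)+\delta)$.
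\end{proof}

The hypothesis of our theorem is that one of the following holds:
\begin{equation}\label{hyp}
r=1,\qquad\text{or}\qquad p>e\Bigl(\binom{r-1}2+\delta\Bigr),\qquad\text{or}\qquad
g\ge\frac{r^3}2+r^2\delta .
\end{equation}

\begin{prop}\label{hull}
Assume \eqref{hyp}. If $u\in\Gamma(X^\circ,E)$ satisfies $du\ne0$ and $u\in E_x+E^\flat_\eta$ for
all $x\in\Sigma$, then the hull of $du$ is $E_\eta$.
\end{prop}
\begin{proof}
Suppose that the hull $U$ has dimension $v\le r-1$, so that $r\ge2$. By
Proposition~\ref{horizontal} it is stable under $d$. Put $\cQ=E/\cU$, and let $\cU^\flat$ and
$\cQ^\flat$ be the sheaves of flat sections. By Cartier descent, the sequence
$0\to\cU^\flat\to E^\flat\to\cQ^\flat\to0$ is exact on the affine curve $X^\circ$. The image of $u$
in $\cQ$ is flat. After subtracting an element of $\Gamma(X^\circ,E^\flat)$ from $u$, we may
therefore assume that $u\in U$. Now Proposition~\ref{key} applies, with $M=E^\flat_\eta$.

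To identify the cokernel in that proposition, consider the vector bundle
\[
\cB=\ker\bigl(E/E^\flat\To\cQ/\cQ^\flat\bigr)
\]
on $X^{(p)}$. On $X^\circ$ it is $\cU/\cU^\flat$. So the maps $U\to\cB_\eta$ and
$\Gamma(X^\circ,\cU)\to\Gamma(X^\circ,\cB)$ are surjective. For $x\in\Sigma$, the preimage of $\cB_x$
in $U$ is $U\cap(E_x+E^\flat_\eta)=P_x$. By \eqref{cech}, the cokernel is $H^1(\cB)$. Moreover $u$
defines a nonzero global section of $\cB$. We conclude that
\begin{equation}\label{chi}
1-\chi(\cB)\le h^1(\cB)\le\binom{r-1}2 .
\end{equation}

On the other hand, the map $E/E^\flat\to\cQ/\cQ^\flat$ is surjective, so
\[
\chi(\cB)=\chi(\cU)-\chi(E^\flat)+\chi(\cQ^\flat)=\deg\cU+\delta_1+\deg\cQ^\flat .
\]
The pullback of $\cQ^\flat$ under the relative Frobenius is a subsheaf of $\cQ$ of full rank. Hence
$p\deg\cQ^\flat\le\deg\cQ\le-\deg\cU$. Let $U'$ be the subspace attached to
$U\otimes_K\overline K$ by Proposition~\ref{theta}(2). Then
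\[
\chi(\cB)\le\delta+\Bigl(1-\frac1p\Bigr)\deg\cU\le\delta-(p-1)\theta(U').
\]
Together with \eqref{chi}, this gives
\[
(p-1)\,\theta(U')\le\binom{r-1}2+\delta-1 .
\]
Since $\theta(U')\ge1/e$, the second condition in \eqref{hyp} fails. Since $p\ge2$,
Proposition~\ref{segre} for $U'$ gives
\[
g\le\frac{r^2}4+r\Bigl(\binom{r-1}2-1\Bigr)+\Bigl(\frac{r^2}4+2r-1\Bigr)\delta<\frac{r^3}2+r^2\delta ,
\]
where we used that $r^2/4+2r-1\le r^2$ for $r\ge2$. So the third condition fails too, a
contradiction.
\end{proof}

\section{Borne invariants of generic curves}

\begin{thm}\label{main}
Let $G$ be a finite group, $Y$ a generic curve with $G$-action in characteristic $p>0$, and $g$ the
genus of $Y/G$. Let $S$ be a simple $k[G]$-module of dimension $r$. Assume that $r=1$, or
$p>e\bigl(\binom{r-1}2+\delta\bigr)$, or $g\ge r^3/2+r^2\delta$. Then
\[
\lambda(S)-\binom r2\;\le\;b(S)+\ell(S)\;\le\;\lambda(S).
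\]
\end{thm}
\begin{proof}
By Proposition~\ref{borne}, we have to show that $\gamma(S)\ge\lambda(S)-\binom r2$. We use the model
of Proposition~\ref{schiffer}, and may assume that $\gamma(S)<\lambda(S)$.

\emph{Step 1:} Fix $m\gg0$. For $0\le i\le m$, let $W_i\subset H^1(E_i)$ be the $K$-span of
$F^{m-i}H^1(E_m)$. Then
\[
\lambda(S)\le\dim W_m,\qquad\dim W_m\ge\dim W_{m-1}\ge\dots\ge\dim W_0=\gamma(S).
\]
So there is an index $i<m$ with $\dim W_{i+1}>\dim W_i=\gamma(S)$.

\emph{Step 2:} Let $M\subset E^\flat_{i,\eta}$ be the $K$-span of $F^{m-i}(E_{m,\eta})$. It is stable
under $\fD$, because derivations preserve $K$ and kill the image of $F$. By \eqref{flat} and
\eqref{cech}, the image of $\bigoplus_{x\in\Sigma}M$ in $H^1(E_i^\flat)$ is
$K\otimes_{K,\mathrm{Frob}}W_{i+1}$, and its image in $H^1(E_i)$ is $W_i$.

By the choice of $i$, some family $(m_x)_{x\in\Sigma}$ in $M$ has nonzero class in $H^1(E_i^\flat)$ and
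zero class in $H^1(E_i)$. So there is a section $u\in\Gamma(X^\circ,E_i)$ with $u-m_x\in E_{i,x}$ for
all $x\in\Sigma$. If $du$ were zero, then $u$ and all $u-m_x$ would be flat, and the class in
$H^1(E_i^\flat)$ would vanish. Hence $du\ne0$.

\emph{Step 3:} The condition \eqref{hyp} is the same for $S_i$ as for $S$. By Proposition~\ref{hull},
the hull of $du$ is $E_{i,\eta}$. So Proposition~\ref{key} applies with $P_x=E_{i,x}+M$, and its
cokernel is $H^1(E_i)/W_i$. Thus
\[
\lambda(S)-\gamma(S)\le h^1(E_i)-\dim W_i\le\binom r2 .\qedhere
\]
\end{proof}

In the three corollaries below, $X$ is the geometric generic curve of genus $g\ge2$, and $Y\to X$ is
\emph{any} connected \'etale Galois cover, with group $G$. Then $e=1$, $\delta=0$ and
$\gamma(S)=\dim H^1(\pi_1(X),S)$. We define the \emph{defect}
\[
\df(S):=\lambda(S)-\gamma(S)=(g-1)r+\dim S^G-\dim H^1(G,S)-b(S)\ \ge0 .
\]
Let $R$ be the largest dimension of a simple $k[G]$-module, and put
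\[
\kappa:=\begin{cases}(R-1)/2&\text{if }p>\binom{R-1}2\text{ or }g\ge R^3/2,\\
R^3/2&\text{otherwise.}\end{cases}
\]

\begin{cor}\label{etale}
Let $S$ be simple of dimension $r$. If $p>\binom{r-1}2$ or $g\ge r^3/2$, then $\df(S)\le\binom r2$.
In all cases $\df(S)<r^4/2$. The genus $g_Y=1+(g-1)|G|$ and the $p$-rank $h_Y$ of $Y$ satisfy
\[
g_Y-h_Y\le\kappa\,|G| .
\]
\end{cor}
\begin{proof}
The first claim is Theorem~\ref{main}. If it does not apply, then $r>1$ and $g<r^3/2$, so that
$\df(S)\le(g-1)r<r^4/2$. In particular $\df(S)\le\kappa\dim S$ for all $S$.

By \cite[Theorem 2]{Kan} and \cite[Section 2]{Bor}, the modules $H^0(Y,\Omega_Y)$ and
$H^0(Y,\Omega_Y)^s$ have the same non-projective part, and $P(S)$ occurs in the former with
multiplicity $\lambda(S)-\dim H^1(G,S)$. Hence
\[
g_Y-h_Y=\sum_S\df(S)\dim P(S)\le\kappa\sum_S\dim S\cdot\dim P(S)=\kappa\,|G| .\qedhere
\]
\end{proof}

\begin{cor}\label{embedding}
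Let $G'\to G$ be a surjection of finite groups whose kernel is a $p$-group. If $Y$ is dominated by a
connected \'etale $G'$-cover of $X$, compatibly with $G'\to G$, then
\[
\dim H^1(G',S)\le(g-1)\dim S+\dim S^G
\]
for all simple $k[G]$-modules $S$. Conversely, such a cover exists if these inequalities hold with
$g-\kappa$ in place of $g$. This is the case whenever $G'$ is generated by at most $g-\kappa$ elements.
\end{cor}
\begin{proof}
By \cite[Theorem 1.1]{Bor}, the cover exists if and only if $\dim H^1(G',S)-\dim H^1(G,S)\le b(S)$ for
all $S$. This is the inequality $\dim H^1(G',S)\le\gamma(S)$. Now use that
$0\le\df(S)\le\kappa\dim S$. If $G'$ has $n$ generators, then
$\dim H^1(G',S)\le(n-1)\dim S+\dim S^G$, which gives the last claim.
\end{proof}

In dimension two a symmetry removes the error term.

\begin{cor}\label{ranktwo}
Let $p$ be odd, and let $S$ be a self-dual simple module of dimension $2$. Then $\df(S)=0$. In
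particular, all \'etale covers of the generic curve with dihedral or dicyclic Galois group are ordinary.
\end{cor}
\begin{proof}
By Corollary~\ref{etale} we have $\df(S)\le1$. Suppose that $\df(S)=1$. All $H^1(E_i)$ have the same
dimension. After twisting $S$, the map $H^1(E^\flat)\to H^1(E)$ therefore has a kernel of dimension
exactly $1$. The module $S$ carries a non-degenerate invariant form, which is alternating or symmetric.

In the alternating case we work over $\overline K$. The kernel is $H^0(X^{(p)},d\OO_X\otimes E^\flat)$.
The bundle $d\OO_X$ of locally exact differentials has a non-degenerate alternating pairing with values
in the canonical bundle of $X^{(p)}$ \cite[Section 4.1]{Ray1}. So the tensor product has a
non-degenerate quadratic form with values in that bundle. By \cite{Mum}, the parity of $h^0$ is constant
in families of such quadratic bundles. The bundle $E^\flat$ has rank $2$ and trivial determinant, so it
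can be deformed to $\OO^2$ through such bundles. Hence the kernel has even dimension, a contradiction.

In the symmetric case, the kernel gives a section $u$ as in Propositions~\ref{key} and \ref{hull}, with
$M=E^\flat_\eta$ and $U=E_\eta$. Put $s=du$ and $t=\langle s,\cdot\,\rangle$. For flat $w$, the
differential $t(w)=d\langle u,w\rangle$ has no residues. So $t$ lies in the space $A$, and Step 1 of the
proof of Proposition~\ref{key} gives $\langle s,s\rangle=0$. Thus $s$ determines a $G$-stable isotropic
line in $K(Y)\otimes S$. But both isotropic lines come from $S$, which is simple. This is again a
contradiction.

The simple modules of a dihedral or dicyclic group are one-dimensional, or two-dimensional and
self-dual. So all their defects vanish.
\end{proof}

\begin{rem}\label{sharp}
The bound in Theorem~\ref{main} is attained for $r=2$. Let $p\equiv3\pmod4$, let $a$ be transcendental
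over $k$, and consider the curve
\[
Y:\quad y^4=x(x-1)(x-a).
\]
It is a double cover of the elliptic curve $w^2=x(x-1)(x-a)$, branched at the $2$-torsion points. The
lifts of the translations by these points form a quaternion group $G$ of order $8$; over $\mathbb C$ this
family is studied in \cite{HS}. The quotient has genus $1$, with one branch point of order $2$. So the
component of $\cH$ has dimension one, and $Y$ is generic.

For the simple module $S$ of dimension $2$ we have $e=2$, $\delta=\lambda(S)=1$ and $\ell(S)=0$, and
\eqref{hyp} holds. The $S$-isotypic differentials are spanned by $dx/y^3$ and $x\,dx/y^3$. Both belong to
the same faithful character of the group $\mu_4$ acting on $y$. The Cartier operator maps them to the
eigenspace of the conjugate character, which is zero. Hence $b(S)=0=\lambda(S)-\binom22$.
\end{rem}

\begin{rem}
For $r=1$, Theorem~\ref{main} is an equality without any hypothesis, and recovers the generic $p$-rank in
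the abelian cases recalled in the introduction. For larger $r$, the covers of \cite{Ray2} show that the
defect in Corollary~\ref{etale} is not always zero. We leave two questions open. Does this defect vanish,
for every group $G$, once $g$ is large in terms of $r$? And can the hypothesis \eqref{hyp} be removed for
ramified actions? It is used only in Proposition~\ref{hull}.
\end{rem}

\end{document}
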